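# Efficient inference in degree-corrected Cox network models with arbitrary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In continuous-time networks, past interactions change the covariates that drive future ones. We develop inference for the degree-corrected Cox model under such feedback. A recursive estimating equation removes all sender and receiver effects without estimating any of them. The covariates may be arbitrary bounded functions of the history, and the sender effects may be arbitrary predictable processes. No mixing, independence, density or degree condition is imposed. With $N$ events and nondegenerate information, the error is $O_p(N^{-1/2}+V/N)$, where $V$ is the total variation in time of the normalized receiver effects. This rate is minimax. If $V=o(N^{1/2})$, the estimator is asymptotically normal under the usual stability condition. If the covariates and sender effects change gradually, a one-step update is semiparametrically efficient. Maximum likelihood, in contrast, can be inconsistent. We apply the results to time-varying coefficients and to reciprocity and transitivity in sparse networks.

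## 1 Introduction

Many networks are recorded as streams of time-stamped interactions, such as messages, loans or patient transfers. Two features appear in almost all of them. Nodes differ widely in how much they send and receive. The past also shapes the future, because people reply, close triangles and come to resemble their contacts. The first feature is degree heterogeneity, and we call the second feedback. One can mimic the other: omitted node effects create spurious triadic effects (Juozaitienė and Wit, 2022). Separating them is the network form of the classical problem of state dependence versus heterogeneity.

Counting processes are the standard framework for such data (Butts, 2008). Perry and Wolfe (2013) allowed history-dependent covariates and removed an arbitrary baseline for each sender by partial likelihood. Their remaining parameter has fixed dimension, so it cannot contain an effect for each of a growing number of receivers. Kreiß et al. (2019) allowed time-varying coefficients and weakly dependent pairs, without node effects. Fuchs-Kreiss et al. (2025) combined node parameters with feedback in a sparse Hawkes model whose observation time diverges with the number of nodes.

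Chen et al. (2023) introduced the degree-corrected Cox model, which has time-varying sender and receiver effects, and estimated all these effects by kernel smoothing. Their covariates are external and their proofs use independence across pairs. Their conditions call for more than about $n^{79/40}$ events among $n$ nodes. The first problem they leave open is inference under dependence.

The position is similar outside continuous time. The differencing methods of Graham (2017), Jochmans (2017) and Resende et al. (2025) need strictly exogenous covariates, and the dynamic model of Jiang et al. (2026) has independent pairs. Gao and Niu (2026) study identification with lagged network statistics and leave inference open. Dano et al. (2026) give conditional likelihood inference for lagged links and common friends in a logit model with pair effects. Their heterogeneity is richer than ours, but their conditioning is tailored to those two statistics, and its information need not accumulate. We know of no asymptotic theory that combines general feedback with two-way node effects that cannot be estimated consistently.

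This article provides one. It makes three contributions.

First, we construct an estimating equation that contains no node parameter and is valid under arbitrary feedback. Every solution is consistent, and its limit distribution needs no bias correction (Theorems 1 and 2). The number of nodes appears nowhere in these theorems. In particular, most nodes may take part in no event.

Second, we show that the semiparametric information bound is attained when the covariates and sender effects change gradually (Theorem 3).

Third, we find the limits of the problem. The rate is minimax, and our restriction on the receiver effects cannot be weakened (Theorem 4). Fitting the node effects by maximum likelihood can be inconsistent in a model where our estimator is efficient (Proposition 1).

Some ingredients are borrowed. Dividing outcomes by their multiplicative covariate effect goes back to Chamberlain (1992) and Wooldridge (1997); see also Farrington et al. (2009), Jochmans (2017) and Bonhomme et al. (2025). Comparing a present exposure with earlier ones is the case-crossover idea of Maclure (1991). Our running average resembles the instruments of Phillips and Magdalinos (2009) and the online weights of Deshpande et al. (2018). What we add is a way of coupling the weights with the running average so that both families of node effects cancel, together with a convexity argument that excludes spurious roots.

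Section 2 describes the model and Section 3 the estimators. Section 4 states the main theorems, Section 5 gives applications, and Section 6 discusses what remains open. The proofs are in the supplementary material.

## 2 Degree-corrected Cox network model with feedback

Let $N_{ij}(t)$ count the interactions from node $i$ to node $j$ up to time $t$, for $i\ne j$ in $[n]=\{1,\dots,n\}$. We assume that its intensity is
$$\lambda_{ij}(t)=\exp\{\alpha_i(t)+\beta_j(t)+Z_{ij}(t)^\top\gamma^*\}.\tag{1}$$
The covariate $Z_{ij}(t)\in\mathbb R^p$ is observed for all pairs, while $\alpha_i(t)$ and $\beta_j(t)$ are unobserved. All three are predictable with respect to a filtration that may include hidden variables. We do not model how they depend on the history or on one another. The dimension $p$ is fixed. Everything else may change along the sequence of models in which limits are taken.

Fix a set $S$ of senders and a set $R$ of receivers, and list the events from $S$ to $R$ as $(t_m,i_m,j_m)$, $m=1,\dots,M$. The covariates may still be built from all events. Let $\mathcal F_m$ be the strict past at $t_m$. We assume that $\{m\le M\}\in\mathcal F_m$ and that $M$ has a deterministic bound, which may be arbitrarily large. This covers a fixed number of events and a fixed observation period. Given $\mathcal F_m$, the pair $(i_m,j_m)$ has law $P_m(i,j)\propto\lambda_{ij}(t_m)$ (Brémaud, 1981, Chapter II).

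Write $Z_m(i,j)=Z_{ij}(t_m)$, with $Z_m(i,i)=0$. Let $a_m$ and $b_m$ be the probability vectors on $S$ and $R$ proportional to $e^{\alpha_i(t_m)}$ and $e^{\beta_j(t_m)}$. Write $\langle b,f\rangle=\sum_j b(j)f(j)$, and let $Q[f]$ denote expectation under a law $Q$. Define
$$\mu_m=a_m\otimes b_m,\qquad Q_m=\mu_m\,e^{\gamma^{*\top}Z_m}/\bar w_m,\qquad \bar w_m=\mu_m[e^{\gamma^{*\top}Z_m}],$$
$$\varepsilon_m=\|P_m-Q_m\|_1,\qquad V=1+\sum_{m=2}^M\|b_m-b_{m-1}\|_1+\sum_{m=1}^M\varepsilon_m.\tag{2}$$

If $S$ and $R$ are disjoint, then $\varepsilon_m=0$. One can always arrange this by splitting the nodes in two. If $S=R=[n]$, the laws $P_m$ and $Q_m$ differ only because self-loops are excluded. When $\max_jb_m(j)=O(1/n)$, this contributes $O(M/n)$ to $V$, which is $o(M^{1/2})$ in every sparse network, that is, whenever $M=o(n^2)$. Our upper bounds use the model only through (2). They therefore also cover misspecification, as measured by $\varepsilon_m$.

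The variation of $b_m$ is usually small. It is $O(1)$ if the $\beta_j$ are uniformly Lipschitz on a bounded interval. It is $O(\log M)$ under hidden preferential attachment, where $e^{\beta_j(t)}$ is a constant plus the number of retained events received by $j$. The sender effects do not enter $V$. By symmetry, the roles of senders and receivers can be exchanged.

Let $h_m$ be the residual of $Z_m$ after projection in $L^2(Q_m)$ onto the additive functions $u(i)+v(j)$. With $z^{\otimes2}=zz^\top$, put
$$I_m=Q_m[h_m^{\otimes2}],\qquad I=\sum_{m=1}^MI_m,\qquad I^0=\sum_{m=1}^MQ_m[Z_m^{\otimes2}].$$
The matrix $I$ is the information about $\gamma^*$ left after the node effects are profiled out. It corresponds to $H_Q$ in Chen et al. (2023). The matrix $I^0$ is its analogue when the node effects are known.

## 3 Recursive estimating equation approach

Suppose that $|Z_{ij}(t)|\le\kappa$ and that $\gamma^*$ lies in a closed cube $\Gamma$. Let $K=\kappa\max_{\gamma\in\Gamma}|\gamma|$ and $\eta=e^{-K}/2$. For $\gamma\in\Gamma$, give event $m$ the weight $\xi_m=\exp\{-\gamma^\top Z_m(i_m,j_m)\}$. For each receiver $j$, keep a running average of the covariates it has faced:
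$$\bar Z_0(j)=0,\qquad \bar Z_m(j)=\bar Z_{m-1}(j)+\eta\xi_m\{Z_m(i_m,j)-\bar Z_{m-1}(j)\}.\tag{3}$$
Our estimating function is
$$U(\gamma)=\sum_{m=1}^Mu_m(\gamma),\qquad u_m(\gamma)=\xi_m\{Z_m(i_m,j_m)-\bar Z_{m-1}(j_m)\}.\tag{4}$$
The estimator $\hat\gamma$ is any point of $\Gamma$ such that
$$(\gamma-\hat\gamma)^\top U(\hat\gamma)\le0\quad\text{for all }\gamma\in\Gamma.\tag{5}$$
At an interior point this says that $U(\hat\gamma)=0$. The weights in (3) decay geometrically, so $U$ can be computed accurately from $O(M\log M)$ covariate values, whatever $n$ is.

To see why the node effects cancel, define
$$H_m(i,j)=Z_m(i,j)-\bar Z_{m-1}(j),\qquad \phi_m(\gamma;i,j)=e^{-\gamma^\top Z_m(i,j)}\{H_m(i,j)-\langle b_m,H_m(i,\cdot)\rangle\}.$$
By (3),
$$U(\gamma)=\sum_m\phi_m(\gamma;i_m,j_m)+\eta^{-1}\sum_m\langle b_m,\bar Z_m-\bar Z_{m-1}\rangle.\tag{6}$$
At $\gamma^*$ the weight turns $Q_m$ into a multiple of the product law $\mu_m$. Hence $Q_m[\phi_m(\gamma^*)]=0$, whatever the sender effects are. The second sum is $O(V)$ by summation by parts. Thus $U(\gamma^*)$ is a martingale up to $O(V)$. The key is that the same random weight $\xi_m$ appears in (3) and (4).

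Algorithm 1 improves the variance. It estimates $h_m$ by backfitting on recent events and then reuses the recursion. Here $N$ is the nominal number of events in Condition 4 below.

**Algorithm 1** (one-step estimator with block length $L$).

*Step 1.* Round $\hat\gamma$ to a nearest point $\gamma$ of $N^{-1/2}\mathbb Z^p$. Set $k=\lceil\frac14\log_2L\rceil$ and $\ell=\lfloor L/k\rfloor$. Cut the events into blocks of length $L$, and set $\hat h_m=0$ in the first block.

*Step 2.* For each later block, let $Z^\circ$ be the covariate array at the first event of the preceding block. Put $w=e^{\gamma^\top Z^\circ}$ and $c_r=1/w(i_r,j_r)$. Take $k$ consecutive runs of $\ell$ events from the preceding block. Start from $f=Z^\circ$ and, for each run in turn, subtract from $f(i,j)$
$$\frac{\sum_rc_rw(i,j_r)f(i,j_r)}{\sum_rc_rw(i,j_r)}\ \ \text{(odd runs)},\qquad \frac{\sum_rc_rw(i_r,j)f(i_r,j)}{\sum_rc_rw(i_r,j)}\ \ \text{(even runs)},$$
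where $r$ ranges over the run. Truncate each coordinate of the result at $\pm4\kappa e^{2K}$. Use it as $\hat h_m$ throughout the current block.

*Step 3.* Compute (3) and (4) with the same weights $\xi_m$, with $\eta=1/L$, and with $Z_m$ replaced by $g_m=e^{\gamma^\top Z_m}\hat h_m$. Call the sum $\tilde U(\gamma)$.

*Output.* $\tilde\gamma=\gamma+\hat I^{-1}\tilde U(\gamma)$, where $\hat I=\sum_m\hat h_m(i_m,j_m)^{\otimes2}$.

## 4 Theoretical properties

We use the following conditions.

**Condition 1.** The constant $\kappa$ and the cube $\Gamma$ are fixed, $|Z_{ij}(t)|\le\kappa$, and $\gamma^*$ stays in a fixed compact subset of the interior of $\Gamma$.

**Condition 2.** There are deterministic positive definite matrices $D$, with smallest eigenvalue $\rho\to\infty$, such that $D^{-1/2}I^0D^{-1/2}$ and $(D^{-1/2}ID^{-1/2})^{-1}$ are $O_p(1)$. Moreover, $V=O_p(\nu)$ for a deterministic $\nu\ge1$.

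**Condition 3.** Let $J=\sum_mQ_m[\phi_m(\gamma^*)Z_m^\top]$ and $\Sigma=\sum_mQ_m[\phi_m(\gamma^*)^{\otimes2}]$. Then $D^{-1/2}JD^{-1/2}\to\mathcal J$ and $D^{-1/2}\Sigma D^{-1/2}\to\mathcal S$ in probability, for nonrandom $\mathcal J$ and $\mathcal S$.

**Condition 4.** For some deterministic $N\to\infty$, we have $M/N\to1$ and $I/N\to\mathcal I$ in probability, where $\mathcal I$ is nonrandom and positive definite. The block length satisfies $L\to\infty$, $V=o_p(N^{1/2}/L)$ and $W=o_p(N/L^2)$, where
$$W=\sum_{m=2}^M\big\{\|a_m-a_{m-1}\|_1+\mu_m[\,|Z_m-Z_{m-1}|\,]\big\}.$$

Condition 2 says that the covariates are not nearly additive in sender and receiver. The matrix $D$ lets different covariates carry different amounts of information. Condition 3 is the usual stability requirement for a martingale central limit theorem (Andersen and Gill, 1982). Conditions 1–3 allow a single event to rewrite every covariate and every sender effect.

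Condition 4 is used only for efficiency. A suitable $L$ exists whenever $V=o_p(N^{1/2})$ and $W=o_p(N)$. The latter means that a typical event changes the covariates and sender effects only slightly.

### 4.1 Consistency and asymptotic normality

**Theorem 1.** *Under Conditions 1 and 2, (5) has a solution, and uniformly over all solutions*
$$|D^{1/2}(\hat\gamma-\gamma^*)|=O_p(1+\nu\rho^{-1/2}).$$
*In particular, suppose that Condition 1 holds, $V=O_p(\nu)$, $M=O_p(N)$ and $(I/N)^{-1}=O_p(1)$ for a deterministic $N\to\infty$. Then*
$$|\hat\gamma-\gamma^*|=O_p(N^{-1/2}+\nu/N).$$

**Remark 1.** The matrix $D$ has the same order as $I^0$. So if $\nu=O(\rho^{1/2})$, the rate is the one available when all node effects are known.

To estimate the variance, set $u_m=0$ outside $1\le m\le M$ and, following Newey and West (1987), define
$$\hat J=-\frac{\partial U(\hat\gamma)}{\partial\gamma^\top},\qquad \hat\Sigma=\frac1L\sum_{s\in\mathbb Z}\Big\{\sum_{m=s}^{s+L-1}u_m(\hat\gamma)\Big\}^{\otimes2},\qquad \hat\Psi=\hat J^{-1}\hat\Sigma\hat J^{-\top}.$$

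**Theorem 2.** *Suppose that Conditions 1–3 hold with $\nu=o(\rho^{1/2})$. Then $\mathcal J$ and $\mathcal S$ are nonsingular, and*
$$D^{1/2}(\hat\gamma-\gamma^*)\to_d\mathrm N(0,\Psi),\qquad\Psi=\mathcal J^{-1}\mathcal S\mathcal J^{-\top}.$$
*If the window in $\hat\Sigma$ satisfies $L\to\infty$ and $L=o(\rho^{1/2})$, then $D^{1/2}\hat\Psi D^{1/2}\to\Psi$ in probability.*

It follows that Wald intervals and tests based on $\hat\Psi$ have their nominal asymptotic level.

### 4.2 Efficiency

**Theorem 3.** *Under Conditions 1 and 4, $\hat I/N\to\mathcal I$ in probability and*
$$N^{1/2}(\tilde\gamma-\gamma^*)=\mathcal I^{-1}N^{-1/2}\sum_{m=1}^Mh_m(i_m,j_m)+o_p(1)\to_d\mathrm N(0,\mathcal I^{-1}).$$
*Suppose also that (1) holds and that $S\times R$ contains every pair at risk. Then the given sequence of models lies in a locally asymptotically normal family of models of the form (1), with coefficients $\gamma^*+N^{-1/2}x$, $x\in\mathbb R^p$, and information matrix $\mathcal I$. All members of the family satisfy Conditions 1 and 4, and $\tilde\gamma$ is regular along it.*

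**Remark 2.** By the convolution and local asymptotic minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5), $\tilde\gamma$ is asymptotically efficient. The family leaves the mechanism that generates the covariates unchanged. Knowing the feedback would therefore not reduce the asymptotic variance.

### 4.3 A lower bound and the failure of maximum likelihood

Take $p=\kappa=1$ and $\Gamma=[-1,1]$, and let $S$ and $R$ be disjoint sets of even size. For $1\le\nu\le N$, let $\mathcal P(N,\nu)$ be the class of models (1) with $|\gamma^*|\le1/2$, $M=N$, $I_m\ge1/2$ for all $m$, and $V\le\nu$.

**Theorem 4.** *There is an absolute constant $c>0$ such that every estimator $T$ satisfies*
$$\sup_{\mathcal P(N,\nu)}\mathbb P\{|T-\gamma^*|\ge c(N^{-1/2}+\nu/N)\}\ge1/4.$$
*Moreover, $\mathcal P(N,\nu)$ contains two models with the same distribution of the data whose coefficients differ by at least $(\nu-1)/(4N)$.*

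Together with Theorem 1, this shows that uniform consistency is possible exactly when $\nu=o(N)$. The second statement shows that the requirement $\nu=o(N^{1/2})$ for centred root-$N$ limits cannot be relaxed.

**Proposition 1.** *Take $n$ senders and $n$ other nodes as receivers, observed on $[0,1]$. Let $\lambda_{ij}=d/n$ for a fixed $d>0$, so that $\gamma^*=0$, and let*
$$Z_{ij}(t)=1\{i\text{ has sent before }t\}\,1\{j\text{ has received before }t\}.$$
*Conditions 1 and 4 hold with $N=nd$ and $L=\lceil N^{1/4}\rceil$. Nevertheless, consider the maximum likelihood estimator with time-constant node effects and $\gamma\in[-1,1]$. With probability tending to one, its estimate of $\gamma^*$ is below $-c_d$, for a constant $c_d>0$.*

These likelihood equations are those of Chen et al. (2023) with a flat kernel covering the period. The bias is a network version of that found by Nickell (1981).

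## 5 Applications

### 5.1 Time-varying coefficients

Replace $\gamma^*$ in (1) by a function $\gamma^*(t)$ in a fixed Hölder ball of order $s>0$, and let $S$ and $R$ be disjoint. Use the events with $|t-t_0|\le\tau$, and apply (5) to the covariate $Z_{ij}(t)\otimes(1,x,\dots,x^{\lceil s\rceil-1})^\top$, where $x=(t-t_0)/\tau$. Take a cube that contains the Taylor coefficients in its interior, and let $\hat\gamma(t_0)$ be the estimated constant term.

**Corollary 1.** *Let the covariates be bounded, $\tau\to0$ and $\Lambda\tau\to\infty$. Suppose that, within the window, the total intensity from $S$ to $R$ lies between constant multiples of $\Lambda$, the eigenvalues of the $I_m$ are bounded away from zero, and $\sum_m\|b_m-b_{m-1}\|_1=O_p\{(\Lambda\tau)^{1/2}\}$. Then*
$$|\hat\gamma(t_0)-\gamma^*(t_0)|=O_p\{(\Lambda\tau)^{-1/2}+\tau^s\}.$$

The choice $\tau=\Lambda^{-1/(2s+1)}$ gives the classical nonparametric rate $\Lambda^{-s/(2s+1)}$, under arbitrary feedback and for any $n$.

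### 5.2 Reciprocity and transitivity

Let $Z^{(1)}_{ij}(t)$ indicate that $j\to i$ occurred before $t$. Let $Z^{(2)}_{ij}(t)$ indicate that $i\to k$ and $k\to j$ occurred before $t$ for some $k$. Observe the first $N=nd$ events, and let $S$ and $R$ be the two halves of $[n]$.

**Corollary 2.** *Suppose that Condition 1 holds, $d\to\infty$, $d\le n^{1/3}$ and $V=O_p(d)$. Suppose also that the differences $\alpha_i(t)-\alpha_k(t)$ and $\beta_j(t)-\beta_k(t)$ are uniformly bounded. Then Condition 2 holds with $D=\operatorname{diag}(d^2,d^3)$. The reciprocity and transitivity coefficients are estimated with errors $O_p(d^{-1})$ and $O_p(d^{-3/2})$.*

The average degree $d$ may diverge arbitrarily slowly.

### 5.3 Strong effects at bounded degree

In some very sparse networks a fixed fraction of events are replies or close triangles. This requires effects of order $\log n$, which Condition 1 excludes. A separate estimator covers this case.

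Let $\mathcal N_i(t)\subset[n]\setminus\{i\}$ be an observed predictable set, such as the recent contacts of $i$ and their contacts. For $j\ne i$, suppose that
$$\lambda_{ij}(t)=e^{\alpha_i(t)+\beta_j}\times\begin{cases}\theta\,e^{Z_{ij}(t)^\top\gamma^*},&j\in\mathcal N_i(t),\\1,&j\notin\mathcal N_i(t).\end{cases}$$
Here $\theta\ge1$ is a known scale, for example $\theta=n$, and $Z_{ij}$ may include an intercept. The sender effects are arbitrary. The receiver effects are constant in time, with normalized vector $b$.

Observe $2N$ events. Write $\mathcal N_m=\mathcal N_{i_m}(t_m)$, $z_m=Z_m(i_m,\cdot)$ and $o_m=1\{j_m\notin\mathcal N_m\}$. Let $\hat b$ be the empirical distribution of the receivers of those events $N<m\le2N$ with $o_m=1$, and let $N_0$ be their number. Let $\check\gamma$ maximize over $\Gamma$ the concave function
$$\mathcal L(\gamma)=\sum_{m\le N}\Big\{(1-o_m)\gamma^\top z_m(j_m)-o_m\theta\sum_{j\in\mathcal N_m}\hat b(j)e^{\gamma^\top z_m(j)}\Big\}.$$
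Finally, let $n_j$ count the events $m\le2N$ with $j\in\mathcal N_m\cup\{i_m\}$.

**Theorem 5.** *Suppose that Condition 1 holds, $\max_jb(j)\le1/2$, $N\to\infty$, $N=O(\theta^2)$, and*
$$\theta^2\sum_{m\le N}b(\mathcal N_m)^2=O_p(N),\qquad\theta^2\sum_jb(j)n_j^2=O_p(N^2).$$
*Suppose also that $N/N_0$ and the inverse of $N^{-1}\sum_{m\le N}(1-o_m)z_m(j_m)^{\otimes2}$ are $O_p(1)$. Then $|\check\gamma-\gamma^*|=O_p(N^{-1/2})$.*

If $\theta=n$, $N\asymp n$ and $\max_jb(j)=O(1/n)$, the two displayed conditions hold when the observed numbers $|\mathcal N_m|$ and $n_j$ have bounded mean squares.

## 6 Discussions

In the degree-corrected Cox model, covariate effects can be estimated at the optimal rate under arbitrary feedback. Beyond boundedness and enough information, the only requirement is that one of the two families of node effects does not vary too much.

The results have limits. We do not estimate the node effects, and we do not remove latent pair effects. Covariates that depend on one node only make $I$ singular and are not covered. The constants deteriorate exponentially in $K$, and we report no numerical study. Efficiency is proved only under Condition 4. For strong effects we prove a rate but no limit distribution. Extending the last two results would be a natural next step.

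---

# Supplementary Material

## A Preliminaries

The positive constants $c$ and $C$ depend only on $p$, $\kappa$, $\Gamma$ and the constants in the statement being proved. Sums over $m$ stop at $M$. We write $\delta=\gamma^*-\gamma$, $|z|_D=|D^{-1/2}z|$, and $\partial^k$ for a partial derivative in $\gamma$ with multi-index $k$.

Three facts are used throughout.

- The density of $Q_m$ with respect to $\mu_m$ lies in $[e^{-2K},e^{2K}]$.
- We have $|P_m[f]-Q_m[f]|\le\varepsilon_m\sup|f|$.
- Lenglart's inequality holds in the following form, for deterministic $r$. A sum of nonnegative adapted variables is $O_p(r)$ if the sum of their conditional means is $O_p(r)$. A sum of Hilbert-valued martingale differences is $O_p(r)$ if the sum of their conditional second moments is $O_p(r^2)$. The same holds with $o_p$.

Lemmas 1–3 assume Conditions 1 and 2. For a constant $q\in(0,1)$, define the $\mathcal F_m$-measurable quantities
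$$e_m(i,j)^2=|Z_m(i,j)|_D^2+\sum_{r<m}q^{m-r}|Z_r(i_r,j)|_D^2,\qquad A_m=\mu_m[e_m^2].$$
Note that $e_m\le C\rho^{-1/2}$.

**Lemma 1.** *There is $q$, depending only on $K$, such that for $|k|\le p+1$ and $\gamma\in\Gamma$,*
$$|\partial^k\bar Z_{m-1}(j)|\le C,\qquad|\partial^k\bar Z_{m-1}(j)|_D+|\partial^kH_m(i,j)|_D\le Ce_m(i,j).$$
*Moreover, $\sum_mA_m=O_p(1+\nu/\rho)$.*

*Proof.* We have $\bar Z_{m-1}(j)=\sum_{r<m}\omega_{rm}Z_r(i_r,j)$, where $\omega_{rm}=\eta\xi_r\prod_{r<s<m}(1-\eta\xi_s)$. Since $e^{-2K}/2\le\eta\xi_s\le1/2$, the logarithm of each factor has bounded derivatives. Therefore
$$|\partial^k\omega_{rm}|\le C(m-r)^{|k|}(1-e^{-2K}/2)^{m-r}\le Cq^{m-r}$$
for any fixed $q>1-e^{-2K}/2$. The first claims follow from the Cauchy–Schwarz inequality.

Next, $\sum_m\mu_m[|Z_m|_D^2]\le C\operatorname{tr}(D^{-1}I^0)=O_p(1)$. In the $r$th term of $e_m^2$, replacing $b_m$ by $b_r$ costs at most $C\rho^{-1}q^{m-r}\sum_{r<s\le m}\|b_s-b_{s-1}\|_1$. Summing over $m$ and $r$ gives
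$$\sum_mA_m\le O_p(1)+C\sum_r\langle b_r,|Z_r(i_r,\cdot)|_D^2\rangle+CV/\rho.$$
The $r$th summand has conditional mean at most $C\mu_r[|Z_r|_D^2]+C\varepsilon_r/\rho$. Lenglart's inequality completes the proof. ∎

**Lemma 2.** *Let $f_m(\gamma;i,j)\in\mathbb R^p$ be $\mathcal F_m$-measurable and smooth in $\gamma$. Suppose that for $|k|\le p+1$,*
$$|\partial^kf_m(\gamma;i,j)|_D\le C\{e_m(i,j)+\langle b_m,e_m(i,\cdot)\rangle\}.$$
*Then, for $|k|\le1$,*
$$\sup_{\gamma\in\Gamma}\Big|\partial^k\sum_m\{f_m(\gamma;i_m,j_m)-Q_m[f_m(\gamma)]\}\Big|_D=O_p(1+\nu\rho^{-1/2}).$$

*Proof.* Replacing $Q_m$ by $P_m$ costs at most $CV\rho^{-1/2}$. After this replacement and multiplication by $D^{-1/2}$, the summands are martingale differences in the Sobolev space $W^{p+1,2}(\Gamma)$. Their conditional second moments are at most $C(A_m+\varepsilon_m/\rho)$. By Lemma 1, the Sobolev norm of the sum is $O_p\{(1+\nu/\rho)^{1/2}\}$. Since $W^{p+1,2}(\Gamma)$ embeds in $C^1(\Gamma)$ and $\nu\ge1$, the result follows. ∎

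The next lemma excludes spurious roots.

**Lemma 3.** *There is a random variable $\Xi=O_p(1+\nu\rho^{-1/2})$ such that, for all $\gamma\in\Gamma$,*
$$\delta^\top U(\gamma)\ge c\,\delta^\top I\delta-\Xi\,|D^{1/2}\delta|.$$

*Proof.* For a function $x$ on $R$, let $\psi_m(x)=\log\langle b_m,e^x\rangle$ and $b_m^x=b_me^{x-\psi_m(x)}$. Put $x_{m,i}=\delta^\top Z_m(i,\cdot)$ and $y_m=\delta^\top\bar Z_m$. By (3), $y_m$ is a convex combination of $y_{m-1}$ and $x_{m,i_m}$. Convexity of $\psi_m$ gives
$$\psi_m(y_m)-\psi_m(y_{m-1})\le\eta\xi_m\{\psi_m(x_{m,i_m})-\psi_m(y_{m-1})\}.$$
We have $y_0=0$ and $\sup_j|y_m(j)|\le\kappa|\delta|$. Hence $|\psi_M(y_M)|\le\kappa|\delta|$ and $|\psi_{m+1}(y_m)-\psi_m(y_m)|\le C|\delta|\,\|b_{m+1}-b_m\|_1$. Summing over $m$ yields the pathwise bound
$$\sum_m\xi_m\{\psi_m(x_{m,i_m})-\psi_m(y_{m-1})\}\ge-C|\delta|V.\tag{A.1}$$

Define
$$f_m(\gamma;i,j)=e^{-\gamma^\top Z_m(i,j)}\Big\{H_m(i,j)-\int_0^1\big\langle b_m^{\,sx_{m,i}+(1-s)y_{m-1}},H_m(i,\cdot)\big\rangle\,ds\Big\}.$$
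The inner product of the integral with $\delta$ equals $\psi_m(x_{m,i})-\psi_m(y_{m-1})$. So (A.1) gives
$$\delta^\top U(\gamma)\ge\sum_m\delta^\top f_m(\gamma;i_m,j_m)-C|\delta|V.\tag{A.2}$$
The same identity shows that $\delta^\top f_m=e^{-\gamma^\top Z_m}\log\{b_m^{x_{m,i}}(j)/b_m^{y_{m-1}}(j)\}$. Also, $Q_m(i,j)e^{-\gamma^\top Z_m(i,j)}=a_m(i)b_m(j)e^{x_{m,i}(j)}/\bar w_m$. Therefore
$$Q_m[\delta^\top f_m]=\bar w_m^{-1}\sum_ia_m(i)\,e^{\psi_m(x_{m,i})}\,\mathrm{KL}\big(b_m^{x_{m,i}}\,\|\,b_m^{y_{m-1}}\big).$$

For bounded $x$ and $y$, Taylor's formula gives
$$\mathrm{KL}(b^x\|b^y)=\int_0^1(1-s)\operatorname{Var}_{b^{x+s(y-x)}}(x-y)\,ds\ge c\operatorname{Var}_b(x-y).$$
Since $y_{m-1}$ does not depend on $i$, we obtain
$$Q_m[\delta^\top f_m]\ge c\min_{u,v}\mu_m\big[\{\delta^\top Z_m-u(i)-v(j)\}^2\big]\ge c\,\delta^\top I_m\delta.\tag{A.3}$$

By Lemma 1, the tilted densities in $f_m$, taken with respect to $b_m$, have bounded $\gamma$-derivatives up to order $p+1$. Thus Lemma 2 applies to $f_m$. Combine it with (A.2), (A.3) and $|\delta|\le\rho^{-1/2}|D^{1/2}\delta|$. ∎

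The last lemma describes the residual $h_m$. Let $Q\propto(a\otimes b)e^{\gamma^{*\top}Z}$ with $|Z|\le\kappa$. Let $\Pi_1$ and $\Pi_2$ denote conditional expectation under $Q$ given $i$ and given $j$. Start from $f_0=Z$, and put $f_s=f_{s-1}-\Pi_1f_{s-1}$ for odd $s$ and $f_s=f_{s-1}-\Pi_2f_{s-1}$ for even $s$.

**Lemma 4.** *(a) The residual $h$ satisfies $\sup|f_s-h|\le C(1-e^{-2K})^s$, and its coordinates are bounded by $4\kappa e^{2K}$. Moreover, $h=Z-u(i)-v(j)$ with $|u|,|v|\le C$.*

*(b) If $(Q',Z',h')$ is another such triple, then $Q[|h-h'|^2]\le C\{\|Q-Q'\|_1+Q[|Z-Z'|]\}$.*

*Proof.* Work coordinatewise, and let $d_s=f_{s-1}-f_s$. Then $|d_1|\le\kappa$, $|d_2|\le2\kappa$, and $Q[d_s]=0$ for $s\ge2$. For $s\ge3$, $d_s$ equals $-\Pi_1d_{s-1}$ or $-\Pi_2d_{s-1}$. The conditional laws dominate $e^{-2K}b$ and $e^{-2K}a$ respectively, so each step multiplies the oscillation by at most $1-e^{-2K}$. Thus $|d_s|\le4\kappa(1-e^{-2K})^{s-2}$ for $s\ge3$. The limit of $f_s$ differs from $Z$ by an additive function and is annihilated by $\Pi_1$ and $\Pi_2$, so it equals $h$. Summing the bounds proves (a).

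For (b), the function $g=h-h'-(Z-Z')$ is bounded and additive. Hence $Q[h^\top g]=Q'[h'^\top g]=0$, and
$$Q[|h-h'|^2]=Q[(h-h')^\top(Z-Z')]+(Q'-Q)[h'^\top g].$$
The bound follows. ∎

## B Proofs of the main results

### B.1 Proof of Theorem 1

The solutions of (5) are the fixed points of the map that sends $\gamma$ to the projection of $\gamma+U(\gamma)$ onto $\Gamma$. One exists by Brouwer's theorem. For any solution, taking $\gamma=\gamma^*$ in (5) and applying Lemma 3 gives
$$c\,\delta^\top I\delta\le\Xi\,|D^{1/2}\delta|,\qquad\delta=\gamma^*-\hat\gamma.$$
Condition 2 now yields the first claim. For the second, take $D$ to be $N$ times the identity and note that $\operatorname{tr}I^0\le\kappa^2M$. ∎

### B.2 Proof of Theorem 2

*Step 1: linearization.* Let $\Phi_m(i,j)=H_m(i,j)-\langle b_m,H_m(i,\cdot)\rangle$. Since $\mu_m[\Phi_m]=0$,
$$\sum_mQ_m[\phi_m(\gamma)]=\sum_m\bar w_m^{-1}\mu_m[\Phi_m(e^{\delta^\top Z_m}-1)]=J(\gamma)\delta,$$
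where
$$J(\gamma)=\sum_m\bar w_m^{-1}\mu_m\Big[\Phi_mZ_m^\top\int_0^1e^{s\delta^\top Z_m}ds\Big],\qquad J(\gamma^*)=J.$$
By (6), $U(\gamma)=J(\gamma)\delta+G(\gamma)+T(\gamma)$. Here $G$ is the centred sum in Lemma 2 with $f_m=\phi_m$, and $T$ is the last term of (6).

For $|k|\le1$, the following bounds hold uniformly on $\Gamma$:
$$|\partial^kG|_D=O_p(1),\qquad|\partial^kT|\le CV,\qquad\|D^{-1/2}\partial^kJ(\gamma)D^{-1/2}\|\le C\sum_mA_m=O_p(1).$$
The first is Lemma 2. The second follows from summation by parts and Lemma 1. The third follows from Lemma 1 and the Cauchy–Schwarz inequality. Differentiating the decomposition shows that, for each fixed $r$,
$$\sup_{|D^{1/2}\delta|\le r}\Big\|D^{-1/2}\frac{\partial U(\gamma)}{\partial\gamma^\top}D^{-1/2}+\mathcal J\Big\|=o_p(1).\tag{B.1}$$

*Step 2: the limit law.* Let $x_m=D^{-1/2}\{\phi_m(\gamma^*;i_m,j_m)-P_m[\phi_m(\gamma^*)]\}$. These are martingale differences bounded by $C\rho^{-1/2}$. Their conditional covariances sum to $\mathcal S+o_p(1)$, and $D^{-1/2}U(\gamma^*)=\sum_mx_m+O(V\rho^{-1/2})$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives $D^{-1/2}U(\gamma^*)\to_d\mathrm N(0,\mathcal S)$.

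The function $\Phi_m$ differs from $Z_m$ by an additive function. Hence $\Sigma\succeq cI$, and $\mathcal S$ is nonsingular. Next, fix a unit vector $z$ and apply Lemma 3 with $\delta=rD^{-1/2}z$. By (B.1),
$$z^\top\mathcal Jz\ge c\,z^\top D^{-1/2}ID^{-1/2}z-\{\Xi+|U(\gamma^*)|_D\}/r+o_p(1).$$
Taking $r$ large shows that $z^\top\mathcal Jz>0$, so $\mathcal J$ is nonsingular.

By Theorem 1, $D^{1/2}(\hat\gamma-\gamma^*)=O_p(1)$. Hence $U(\hat\gamma)=0$ with probability tending to one. Now (B.1) gives the limit law, and also $D^{-1/2}\hat JD^{-1/2}\to\mathcal J$.

*Step 3: the variance estimator.* For a finitely supported sequence $y=(y_m)$, define the seminorm
$$\|y\|_L^2=\frac1L\sum_s\Big|\sum_{m=s}^{s+L-1}y_m\Big|_D^2.$$
It satisfies $\|y\|_L^2\le L\sum_m|y_m|_D^2$ and $\|y\|_L\le\sum_m|y_m|_D$. The first bound and Lemma 1 give
$$\|u(\hat\gamma)-u(\gamma^*)\|_L^2\le CL|\hat\gamma-\gamma^*|^2\sum_me_m(i_m,j_m)^2=O_p(L/\rho).$$

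At $\gamma^*$, set $b_{M+1}=b_M$ and $z_m=\langle b_{m+1},\bar Z_m\rangle$. Then
$$u_m-D^{1/2}x_m=\eta^{-1}(z_m-z_{m-1})-\eta^{-1}\langle b_{m+1}-b_m,\bar Z_m\rangle+P_m[\phi_m].$$
The last two terms have seminorm $O(V\rho^{-1/2})$. The first term telescopes within each window. Since $|z_m|_D^2\le CA_{m+1}$ for $m<M$ and $|z_M|_D^2\le C/\rho$, its squared seminorm is $O_p(1/L+1/\rho)$. Thus $\|u(\hat\gamma)-D^{1/2}x\|_L=o_p(1)$.

Finally,
$$\frac1L\sum_s\Big(\sum_{m=s}^{s+L-1}x_m\Big)^{\otimes2}=\sum_mx_m^{\otimes2}+\sum_m(x_mX_m^\top+X_mx_m^\top),$$
where $X_m=\sum_{0<m-r<L}\{1-(m-r)/L\}x_r$ is predictable and $|X_m|\le CL\rho^{-1/2}$. The last sum is therefore a martingale of order $O_p(L\rho^{-1/2})$. Also $\sum_mx_m^{\otimes2}\to\mathcal S$, because the increments are uniformly small. This proves $D^{-1/2}\hat\Sigma D^{-1/2}\to\mathcal S$. ∎

### B.3 Proof of Theorem 3

By Theorem 1, the rounded estimator lies, with probability arbitrarily close to one, among a bounded number of grid points within $O(N^{-1/2})$ of $\gamma^*$. It therefore suffices to treat a deterministic $\gamma$ with $\delta=O(N^{-1/2})$. This is Le Cam's discretization device.

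Let
$$\Delta_m=\|a_m-a_{m-1}\|_1+\|b_m-b_{m-1}\|_1+\mu_m[|Z_m-Z_{m-1}|]+\varepsilon_m,\qquad\Delta_1=\varepsilon_1.$$
Since $V\ge1$, Condition 4 implies $L=o(N^{1/2})$ and $\sum_m\Delta_m=o_p(N/L^2)$. Each $\Delta_m$ is $\mathcal F_m$-measurable. By stopping early on an event of vanishing probability, we may assume in Steps 1–3 that $M\le2N$ and that $\sum_m\Delta_m$ is bounded by a deterministic $o(N/L^2)$.

*Step 1: the estimated residual is consistent.* We claim that
$$\sum_mQ_m[|\hat h_m-h_m|^2]=o_p(N).\tag{B.2}$$
Fix a block $B$ other than the first. Use the superscript $\circ$ for quantities at the first event of the preceding block. Let $\Delta_B$ be the sum of $\Delta_m$ over the two blocks. The inequality
$$\mu_m[|Z_m-Z^\circ|]\le\mu_{m-1}[|Z_{m-1}-Z^\circ|]+C\Delta_m$$
shows by induction that $\mu_m[|Z_m-Z^\circ|]\le C\Delta_B$ in both blocks. Together with Lemma 4(b), this gives
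$$\|P_m-Q^\circ\|_1+\|Q_m-Q^\circ\|_1+Q^\circ[|h_m-h^\circ|^2]\le C\Delta_B.\tag{B.3}$$

Consider an odd run $s$, and let $\Pi_1$ refer to $Q^\circ$. The current function $f$ is known at the start of the run and is bounded by $C2^s$. For fixed $i$, the quantity subtracted in Algorithm 1 differs from $\Pi_1f(i)$ by
$$\frac{\sum_rc_rw(i,j_r)\{f(i,j_r)-\Pi_1f(i)\}}{\sum_rc_rw(i,j_r)}.$$
The denominator is at least $c\ell$. Each term of the numerator would have conditional mean zero if $(i_r,j_r)$ had law $Q^\circ$ and $\gamma$ were $\gamma^*$. By (B.3), its actual conditional mean is at most $C2^s\{\min(\Delta_B,1)+N^{-1/2}\}$ in absolute value. Hence, conditionally on $\mathcal F^\circ$ and restricted to the event that the run is completed, the mean squared error is at most
$$C4^s\{\ell^{-1}+N^{-1}+\mathbb E(\Delta_B\mid\mathcal F^\circ)\}.$$
Even runs are symmetric.

The maps $f\mapsto f-\Pi_1f$ and $f\mapsto f-\Pi_2f$ are contractions of $L^2(Q^\circ)$. So the distance between the output and the exact iterate $f_k$ is at most the sum of these $k$ errors. Truncation does not increase the distance to $h^\circ$. Using Lemma 4(a), (B.3) and $4^k\le4L^{1/2}$, we find that the expectation of the left side of (B.2) is at most
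$$CL+CN\{(1-e^{-2K})^k+L^{1/2}/\ell+L^{1/2}/N\}+CL^{3/2}\,\mathbb E\sum_B\Delta_B=o(N).$$
This proves (B.2). It also gives $\hat I/N\to\mathcal I$, by the martingale law of large numbers.

*Step 2: the running average is small.* Let $Y_m$ be the running average of $g_m$ in Algorithm 1. For large $L$ it is a convex combination of bounded functions, and
$$|Y_m|^2\le|Y_{m-1}|^2+\frac{2\xi_m}{L}\big\{Y_{m-1}^\top g_m(i_m,\cdot)-|Y_{m-1}|^2\big\}+\frac C{L^2}.$$
Integrate against $b_m$ and sum by parts. This gives
$$\sum_m\xi_m\langle b_m,|Y_{m-1}|^2\rangle\le\sum_m\xi_m\langle b_m,Y_{m-1}^\top g_m(i_m,\cdot)\rangle+C(M/L+LV).$$
The $m$th summand on the right is bounded. Its conditional mean is $Q_m[Y_{m-1}^\top\hat h_m]+O(|\delta|+\varepsilon_m)$. Since $Y_{m-1}$ depends only on $j$, we have $Q_m[Y_{m-1}^\top h_m]=0$. By (B.2), the right side is $o_p(N)$. Hence
$$\sum_m\langle b_m,|Y_{m-1}|^2\rangle=o_p(N).\tag{B.4}$$

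*Step 3: expansion.* Let $F_m(i,j)$ be $g_m(i,j)-Y_{m-1}(j)$ minus its $b_m$-average over $j$, and put $\zeta_m=e^{-\gamma^\top Z_m}F_m$. As in (6),
$$\tilde U(\gamma)=\sum_m\zeta_m(i_m,j_m)+O(LV).$$
The function $e^{\gamma^{*\top}Z_m}h_m$ has $b_m$-average zero for each $i$. So (B.2) and (B.4) imply
$$F_m=e^{\gamma^{*\top}Z_m}h_m+r_m,\qquad\sum_m\mu_m[|r_m|^2]=o_p(N),$$
with $r_m$ bounded. In particular, the conditional second moments of $\zeta_m-h_m$ sum to $o_p(N)$. Since $\mu_m[F_m]=0$ and $Q_m[h_mZ_m^\top]=I_m$,
$$Q_m[\zeta_m]=\bar w_m^{-1}\mu_m[F_m(e^{\delta^\top Z_m}-1)]=I_m\delta+O\big(|\delta|^2+|\delta|\,\mu_m[|r_m|]\big).$$
Using $Q_m[h_m]=0$ and $LV=o_p(N^{1/2})$, we conclude that
$$\tilde U(\gamma)=\sum_mh_m(i_m,j_m)+I\delta+o_p(N^{1/2}).$$
The expansion of $\tilde\gamma$ follows. Its limit law follows from the martingale central limit theorem.

*Step 4: the least favourable family.* For $x\in\mathbb R^p$, define $\mathbb P^x$ by
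$$\frac{d\mathbb P^x}{d\mathbb P}=\prod_{m\le M}\frac{\exp\{N^{-1/2}x^\top h_m(i_m,j_m)\}}{P_m[\exp(N^{-1/2}x^\top h_m)]}.$$
This changes only the conditional laws of the pairs $(i_m,j_m)$. The residual $h=Z-u-v$ is defined predictably at every time by the formula of Lemma 4. So $\mathbb P^x$ is model (1) with coefficient $\gamma^*+N^{-1/2}x$ and node effects $\alpha-N^{-1/2}x^\top u$ and $\beta-N^{-1/2}x^\top v$. A further predictable term, common to all senders, keeps the total intensity unchanged. Taylor expansion gives
$$\log\frac{d\mathbb P^x}{d\mathbb P}=N^{-1/2}x^\top\sum_mh_m(i_m,j_m)-\tfrac12x^\top\mathcal Ix+o_p(1).$$
This is local asymptotic normality, and it implies contiguity. Regularity of $\tilde\gamma$ follows from Le Cam's third lemma.

It remains to check Condition 4 under $\mathbb P^x$. The densities change by factors $1+O(N^{-1/2})$, so $I/N$ has the same limit. Each $\varepsilon_m$ and each $\mu_m[|Z_m-Z_{m-1}|]$ changes by at most a constant factor. By Lemma 4(b),
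$$\operatorname{tr}\operatorname{Var}_{a_m}(u_m-u_{m-1})+\operatorname{tr}\operatorname{Var}_{b_m}(v_m-v_{m-1})\le C\mu_m[|h_m-h_{m-1}|^2+|Z_m-Z_{m-1}|^2]\le C\Delta_m,$$
where $u_m$ and $v_m$ here denote the additive parts of $Z_m$. The new values of $V$ and $W$ are thus at most constant multiples of the old ones plus
$$CN^{-1/2}\sum_m\Delta_m^{1/2}=o_p(N^{1/2}/L).$$
Since $L=o(N^{1/2})$, Condition 4 holds under $\mathbb P^x$ by contiguity. ∎

### B.4 Proofs of Theorem 4 and Proposition 1

*Proof of Theorem 4.* Split each of $S$ and $R$ into two equal classes with labels $\sigma=\pm1$. Set $Z_{ij}=\sigma_i\sigma_j$, and let the total intensity be one. Put $\epsilon=(\nu-1)/(2N)\le1/2$.

In the first model, $\gamma^*=0$. Before each event an unobserved fair sign $s_m$ is drawn independently, and
$$a_m(i)\propto1+s_m\sigma_i/2,\qquad b_m(j)\propto1+\epsilon s_m\sigma_j.$$
Then $I_m=\frac34(1-\epsilon^2)\ge\frac12$ and $V\le1+2\epsilon N=\nu$. Averaging over the signs shows that the observed pairs are independent, with law proportional to $1+\epsilon\sigma_i\sigma_j/2$.

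In the second model, $a_m$ and $b_m$ are uniform. The pairs are independent with law proportional to $1+\sigma_i\sigma_j\tanh\gamma^*$. Also $V=1$ and $I_m=1-\tanh^2\gamma^*\ge\frac12$ for $|\gamma^*|\le\frac12$. With $\tanh\gamma^*=\epsilon/2$, the two models give the data the same distribution. Their coefficients differ by at least $\epsilon/2$, which proves the second claim.

Within the second model, the laws at $\gamma^*=0$ and $\gamma^*=N^{-1/2}/2$ have Kullback–Leibler divergence at most $1/8$. Le Cam's two-point inequality, applied to both pairs of models, proves the first claim. ∎

*Proof of Proposition 1.* Let $f(t)=1-e^{-dt}$. By the law of large numbers, the fractions of senders and of receivers active before $t$ converge uniformly to $f(t)$. Hence $M/n\to d$ and $I/n\to d\int_0^1f^2(1-f)^2dt>0$. Also $V=1$ and $W\le2M/n$, so Condition 4 holds.

At $\gamma=0$ the fitted intensities are $N_{i\cdot}N_{\cdot j}/M$, where $N_{i\cdot}$ and $N_{\cdot j}$ are the total degrees. The profile score there is
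$$S_0=\sum_{i,j}\int_0^1Z_{ij}\,dN_{ij}-\sum_{i,j}\frac{N_{i\cdot}N_{\cdot j}}M\int_0^1Z_{ij}\,dt.$$
A Poisson process $X$ of rate $d$ satisfies $\mathbb E[X(1)1\{X(t)\ge1\}]=d\{f(t)+te^{-dt}\}$. Therefore
$$\frac{S_0}M\to\int_0^1\big[f(t)^2-\{f(t)+te^{-dt}\}^2\big]dt<0$$
in probability.

Let $l$ be the profile log-likelihood. Joint concavity gives $l(\gamma)-l(0)\le\gamma S_0$. Keeping the node effects fitted at zero, up to a common constant, and applying Hoeffding's lemma gives $l(\gamma)-l(0)\ge\gamma S_0-M\gamma^2/8$. Evaluate the second bound at $\gamma=S_0/M\in[-1,1]$. Every maximizer then satisfies $\gamma S_0\ge\frac78S_0^2/M$. When $S_0<0$, this means $\gamma\le\frac78S_0/M$. ∎

### B.5 Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* Take as the true parameter the Taylor coefficients of $\gamma^*(t_0+\tau x)$ in $x$. The Taylor remainder gives $\varepsilon_m\le C\tau^s$, and $M=O_p(\Lambda\tau)$.

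Let $\pi_m$ be the vector of powers of $(t_m-t_0)/\tau$. It does not depend on $(i,j)$, so the information for the enlarged covariate dominates a constant multiple of $\mathrm{Id}\otimes\sum_m\pi_m^{\otimes2}$. The compensator of $\sum_m\pi_m^{\otimes2}$ has eigenvalues at least $c\Lambda\tau$, and the martingale part is $O_p\{(\Lambda\tau)^{1/2}\}$. Apply Theorem 1 with $N=\Lambda\tau$ and $\nu=(\Lambda\tau)^{1/2}+\Lambda\tau^{1+s}$. ∎

*Proof of Corollary 2.* Each event falls on any given ordered pair with conditional probability between $c/n^2$ and $C/n^2$. So $Q_m$ is comparable to the uniform law $\pi$ on $S\times R$.

The expected numbers of directed two-paths and directed triangles formed by the $N$ events are $O(nd^2)$ and $O(d^3)$. Uniformly in time, it follows that
$$\pi[Z^{(1)}]=O(d/n),\qquad\pi[Z^{(2)}]=O_p(d^2/n),\qquad\pi[Z^{(1)}Z^{(2)}]=O_p(d^3/n^2).$$
The first two bounds give $D^{-1/2}I^0D^{-1/2}=O_p(1)$.

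The following statements hold with probability tending to one. Among the first $N/2$ events, at least $cN$ go from $R$ to $S$. Among the same events, at least $n/2$ nodes receive at least $cd$ events from $S$ and send at least $cd$ events to $R$. There are thus at least $cnd^2$ two-paths from $S$ to $R$. The expected number of pairs of events with equal endpoints is $O(d^2)=o(N)$. The expected number of pairs of two-paths with equal endpoints is $O(d^4)=o(nd^2)$. Hence $\pi[Z^{(1)}]\ge cd/n$ and $\pi[Z^{(2)}]\ge cd^2/n$ throughout the second half.

All degrees are $O(d+\log n)$, so the fraction of nonzero entries in each row and column of $Z$ is $o(1)$. Let $f=z_1Z^{(1)}/d+z_2Z^{(2)}/d^{3/2}$ for a unit vector $z$. By the Cauchy–Schwarz inequality, the row and column means of $f$ account for a fraction $o(1)$ of $\pi[f^2]$. Its residual variance in the second half is therefore at least
$$\{1-o(1)\}\pi[f^2]\ge c/(nd)-O_p(d^{1/2}/n^2)\ge c/(2nd),$$
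uniformly in $z$. At least $cN$ events of the second half go from $S$ to $R$. Summing over them verifies Condition 2, and Theorem 1 applies with $\rho=d^2$ and $\nu=d$. ∎

### B.6 Proof of Theorem 5

Condition on $\mathcal G_m=\mathcal F_m\vee\sigma(i_m)$. Then $j_m$ has law $b\,w_m/C_m$, where $w_m$ equals $\theta e^{\gamma^{*\top}z_m}$ on $\mathcal N_m$, zero at $i_m$, and one elsewhere. Note that $C_m\ge e^{-K}/2$. Let $O_m=\mathcal N_m\cup\{i_m\}$, and write $\|\cdot\|_b$ for the norm of $L^2(b)$. By assumption,
$$\sum_{m\le2N}b(O_m)\le\|n_\cdot\|_b=O_p(N/\theta)=O_p(N^{1/2}).$$

We claim that for any uniformly bounded $\mathcal G_m$-measurable real functions $F_m$,
$$\sum_{m\le N}\big\{(1-o_m)F_m(j_m)-o_m\langle\hat b,1_{\mathcal N_m}w_mF_m\rangle\big\}=O_p(N^{1/2}).\tag{B.5}$$

First replace $\hat b$ by $b$, and let $f_m=\langle b,1_{\mathcal N_m}w_mF_m\rangle$. The $m$th term has conditional mean $f_mb(O_m)/C_m$, which is $O\{b(O_m)\}$ because $|f_m|\le C\,C_m$. Its conditional second moment is at most $C\{1+\theta^2b(\mathcal N_m)^2\}$. So the sum is $O_p(N^{1/2})$.

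The error from this replacement is $\langle\hat b-b,G\rangle$, where $G=\sum_{m\le N}o_m1_{\mathcal N_m}w_mF_m$. The function $G$ is known after event $N$, and $|G(j)|\le C\theta n_j$. Hence $\|G\|_b=O_p(N)$. With $G_0=G-\langle b,G\rangle$,
$$N_0\langle\hat b-b,G\rangle=\sum_{N<m\le2N}o_mG_0(j_m).$$
The $m$th term has conditional second moment at most $C\|G\|_b^2$ and conditional mean $-\langle b,1_{O_m}G_0\rangle/C_m$. The absolute values of these means sum to at most $C\|n_\cdot\|_b\|G\|_b=O_p(N^{3/2})$. The whole sum is therefore $O_p(N^{3/2})$. Dividing by $N_0$ proves (B.5).

Apply (B.5) to the entries of $z_m$ and of $z_m^{\otimes2}$. This gives $\nabla\mathcal L(\gamma^*)=O_p(N^{1/2})$ and
$$-\nabla^2\mathcal L(\gamma^*)=\sum_{m\le N}(1-o_m)z_m(j_m)^{\otimes2}+O_p(N^{1/2}).$$
On $\Gamma$ we have $-\nabla^2\mathcal L(\gamma)\succeq-e^{-2K}\nabla^2\mathcal L(\gamma^*)$. Taylor's formula and $\mathcal L(\check\gamma)\ge\mathcal L(\gamma^*)$ now give $|\check\gamma-\gamma^*|=O_p(N^{-1/2})$. ∎
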